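\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,tikz,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\mathcal S}

\title[Invariance of the six vertex model]
{A short proof that the Borodin-Bufetov dynamics preserves the six vertex model on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Gibbs measures of the six vertex model on a torus, with arbitrary positive weights, are invariant under the irreversible Markov chain of Borodin and Bufetov. The probability flows into and out of a state are transposed values of one bilinear form on a three-dimensional space, and the ice rule makes this form symmetric.
\end{abstract}

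\maketitle

\section{Introduction}

Few driven models of interface growth in $(2+1)$ dimensions have explicitly known steady states. Detailed balance fails for such models, so the invariance of a measure has to come from cancellations between different transitions, and one would like to see the reason for them.

A basic example is the dynamics on stepped surfaces of Borodin-Ferrari \cite{BF}, for which Toninelli \cite{T} showed that the Gibbs measures of the dimer model are stationary. Outside the free-fermion setting, Corwin-Toninelli \cite{CT} treated a $q$-deformation on the torus, and Borodin-Bufetov \cite{BB} found an irreversible chain $\mathcal D$ on the torus that preserves the six vertex model.

The proof in \cite{BB} has two parts. First, a $4\times 4$ table of cases shows that reversing time amounts to turning the torus through $180$ degrees. Second, the total jump rates out of a state and out of its turned copy are compared. This takes five linear relations among the numbers of twelve kinds of pairs of adjacent vertices, one of which comes from cutting vertical strips into blocks, and then a cancellation between the explicit rates. Nicoletti-Petrov \cite[Section 8]{NP} later gave two proofs of invariance for a related but different chain. One, for stochastic weights, takes a continuous time limit of a bijectivisation of the Yang-Baxter equation. The other, for general weights, adapts the argument of \cite{BB}. We know of no other proof for $\mathcal D$ itself.

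In this work we prove the theorem of \cite{BB} in full, without the case-by-case verification and without counting patterns. Up to exchanging occupied and empty edges there are three kinds of vertices. For a given state and functions $F,G$ on these three kinds, let $Q(F,G)$ be the sum of $F(A)G(B)$ over all horizontal edges $AB$. The flows out of and into the state, divided by its weight, are $Q(f,g)$ and $Q(g,f)$ for certain $f$ and $g$. A one-line identity for the edge spins shows that $Q$ is symmetric. The values of $f$ and $g$ play no role in the cancellation.

Several ingredients are taken from \cite{BB}. The use of the half-turn to reverse time is theirs. Formula \eqref{eq:rate} for the rates and the standard freedom to symmetrize the weights both appear in \cite[Section 3]{BB} as side comments; here they replace the table of cases. The symmetry of $Q$ could also be extracted from \cite[Lemma 4]{BB}. Our contribution is to reduce the theorem to this symmetry by factoring the rates, and to prove the symmetry directly. No result of \cite{BB} or of any other paper is assumed below.

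Sections \ref{sec:prelim} and \ref{sec:description} contain the definitions, and Section \ref{sec:invariance} contains the proof. The Appendix, which the proof does not need, shows how the cancellation is distributed over the rows of the torus.

\section{Preliminaries}
\label{sec:prelim}

Consider the square grid on the torus $\mathbb Z/M\mathbb Z\times\mathbb Z/N\mathbb Z$. By a \emph{pair} $(A,B)$ we always mean a vertex $A$ and its right neighbor $B=A+(1,0)$; we write $AB$ for the edge going to the right from $A$.

We encode a configuration of up-right paths by \emph{spins}: $+1$ on occupied edges and $-1$ on empty ones. The \emph{type} of a vertex is the vector $t=(l,d,r,u)$ of the spins on its left, lower, right and upper edges. A \emph{state} is an assignment of spins that obeys the ice rule
\[
l+d=r+u
\]
at every vertex. The six solutions form three \emph{classes} $\{t,-t\}$:
\begin{equation}
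\label{eq:types}
\begin{array}{c|c|c|c|c}
\text{class} & t & \text{pictures of } t,\ -t & \alpha:=ld=ru & \beta:=lu=rd\\ \hline
\mathrm{I}   & (1,1,1,1)   & +\qquad \varnothing        & 1  & 1\\
\mathrm{II}  & (1,-1,1,-1) & -\qquad |                  & -1 & -1\\
\mathrm{III} & (1,-1,-1,1) & \lrcorner\qquad \ulcorner  & -1 & 1
\end{array}
\end{equation}
A \emph{class function} is a real function of the class, written as the triple of its values. The last two columns define class functions $\alpha$ and $\beta$. We denote the value of $F$ at a vertex $A$ of a state $s$ by $F_s(A)$, or by $F(A)$ when $s$ is clear.

Summing the ice rule along a column shows that all vertical strips of width one contain the same number $k_1$ of occupied horizontal edges. Likewise, all horizontal strips contain the same number $k_2$ of occupied vertical edges. As in \cite{BB}, we fix $1\le k_1\le N-1$ and $1\le k_2\le M-1$, and we let $\s$ be the set of states with these values.

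Give the six types arbitrary weights $w(t)>0$, and let $w(s)$ be the product of the weights of all vertices of $s$. The \emph{Gibbs measure} is the probability measure on $\s$ proportional to $w(s)$. The \emph{symmetrized weight} $W(t)=\sqrt{w(t)w(-t)}$ is a class function, which we write as $W=(a,b,c)$. We set $W(s)=\prod_A W_s(A)$.

\section{Description of the dynamics}
\label{sec:description}

We now restate the definition from \cite[Section 3]{BB} in terms of spins, which lets us treat the jumps in both directions at once.

A pair $(A,B)$ is \emph{admissible} in a state $s$ if, for some $\eps=\pm1$, the edge above $A$ has spin $\eps$, while $AB$ and the edge above $B$ have spin $-\eps$. Going upwards from such a pair, let $(C,D)$ be the first pair whose edge $CD$ has spin $\eps$. It exists because $1\le k_1\le N-1$. At each level strictly between the two pairs, in turn, the ice rule forces the types $(-\eps,\eps,-\eps,\eps)$ on the left and $(-\eps,-\eps,-\eps,-\eps)$ on the right. Hence the rectangle $ABDC$ looks as in the left panel of Figure \ref{fig:jump}: the path $ACD$ has spin $\eps$, while the path $ABD$ and the inner horizontal edges have spin $-\eps$. Conversely, every rectangle of width one with these spins arises in this way from its bottom pair.

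\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\draw[dashed] (0,0)--(1,0)--(1,3) (0,1)--(1,1) (0,2)--(1,2);
\draw[line width=2pt] (0,0)--(0,3)--(1,3);
\draw[->] (2.2,1.5)--(3.8,1.5);
\draw[dashed] (5,0)--(5,3)--(6,3) (5,1)--(6,1) (5,2)--(6,2);
\draw[line width=2pt] (5,0)--(6,0)--(6,3);
\foreach \x in {0,5}{
 \node[left] at (\x,0) {$A$}; \node[right] at (\x+1,0) {$B$};
 \node[left] at (\x,3) {$C$}; \node[right] at (\x+1,3) {$D$};}
\end{tikzpicture}
\caption{A jump. Solid edges have spin $\eps$ and dashed edges have spin $-\eps$. The height can be any number from $1$ to $N-1$.}
\label{fig:jump}
\end{figure}

The \emph{jump} at $(A,B)$ exchanges the spins of the two up-right paths $ACD$ and $ABD$ and leaves all other edges alone. This preserves the ice rule, $k_1$ and $k_2$, so it gives a state $s'\in\s$. The changed edges determine the rectangle, so different admissible pairs give different states. The dynamics $\mathcal D$ is the continuous time Markov chain on $\s$ that makes each such jump with rate
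\begin{equation}
\label{eq:rate}
p(s\to s')=\frac{W_{s'}(A)\,W_{s'}(B)}{W_s(A)\,W_s(B)},
\end{equation}
and has no other transitions.

The jumps with $\eps=1$ are the jumps to the right of \cite{BB}, and those with $\eps=-1$ are the jumps to the left. Only for comparison with the list given there, we spell out the eight admissible pairs and their rates:
\[
\begin{array}{c|cccc}
\eps=1  & (\lrcorner,\varnothing) & (\,|\,,\varnothing) & (\lrcorner,\ulcorner) & (\,|\,,\ulcorner)\\
\eps=-1 & (\ulcorner,+) & (-,+) & (\ulcorner,\lrcorner) & (-,\lrcorner)\\ \hline
\text{rate} & b/a & c^2/(ab) & ab/c^2 & a/b
\end{array}
\]

\section{Invariance of the Gibbs measure}
\label{sec:invariance}

For a state $s$, define a bilinear form on class functions by
\[
Q_s(F,G)=\sum_{(A,B)}F_s(A)\,G_s(B),
\]
where the sum runs over all pairs, admissible or not.

\begin{lemma}
\label{lem:symmetric}
The form $Q_s$ is symmetric.
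\end{lemma}
\begin{proof}
The functions $1,\alpha,\beta$ are a basis of the class functions. Both $Q_s(1,F)$ and $Q_s(F,1)$ equal $\sum_A F(A)$, so we only need $Q_s(\alpha,\beta)=Q_s(\beta,\alpha)$. For a pair $(A,B)$ we have $r_A\,l_B=1$, since both factors are the spin of $AB$. Therefore
\begin{equation}
\label{eq:key}
\alpha(A)\beta(B)=r_Au_A\cdot l_Bu_B=u_Au_B,\qquad
\beta(A)\alpha(B)=r_Ad_A\cdot l_Bd_B=d_Ad_B.
\end{equation}
The upper edges of a pair are the lower edges of the pair above it, so the two expressions have the same sum over the torus.
\end{proof}

\begin{lemma}
\label{lem:flows}
Let $f=(0,\,c/b,\,b/c)$ and $g=(c/a,\,0,\,a/c)$. For every $s\in\s$,
\[
\sum_{s'\ne s}p(s\to s')=Q_s(f,g),\qquad
\sum_{s'\ne s}\frac{W(s')}{W(s)}\,p(s'\to s)=Q_s(g,f).
\]
\end{lemma}
\begin{proof}
A pair $(A,B)$ is admissible exactly when $r_A\ne u_A$ and $l_B=u_B$, that is, when $A$ is not of class I and $B$ is not of class II. The jump changes the signs of $r_A,u_A$ and of $l_B,u_B$. By \eqref{eq:types}, it interchanges classes II and III at $A$, and classes I and III at $B$. So $f(A)g(B)$ equals the rate \eqref{eq:rate} on admissible pairs and vanishes on all others. This is the first identity.

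Let a bar denote the half-turn $(x,y)\mapsto(-x,-y)$ of the torus, with edges keeping their spins. It sends the type $(l,d,r,u)$ to $(r,u,l,d)$, so it preserves $\s$ and the classes of vertices. It reverses the order within each pair, so $Q_{\bar s}(f,g)=Q_s(g,f)$.

The half-turn also interchanges the two panels of Figure \ref{fig:jump}. Hence $s'\to s$ is a jump with rectangle $ABDC$ if and only if $\bar s\to\bar s'$ is a jump with the turned rectangle, whose bottom pair is $(\bar D,\bar C)$. In a jump, the two vertices at each intermediate level just trade types, so only the four corners affect the weight. By \eqref{eq:rate},
\[
\frac{W(s')}{W(s)}\,p(s'\to s)
=\frac{W_{s'}(C)\,W_{s'}(D)}{W_s(C)\,W_s(D)}
=p(\bar s\to\bar s').
\]
Summing over $s'$ and applying the first identity to $\bar s$ gives $Q_{\bar s}(f,g)=Q_s(g,f)$.
\end{proof}

The two lemmas give the main result of \cite{BB}.

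\begin{theorem}[{\cite[Theorem 5]{BB}}]
\label{th:main}
For any six positive vertex weights and any $1\le k_1\le N-1$, $1\le k_2\le M-1$, the Gibbs measure on $\s$ is invariant under $\mathcal D$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:symmetric} and \ref{lem:flows}, for every $s\in\s$,
\[
\sum_{s'\ne s}W(s')\,p(s'\to s)=W(s)\,Q_s(g,f)=W(s)\,Q_s(f,g)=W(s)\sum_{s'\ne s}p(s\to s').
\]
Thus the measure $W(s)$ on the finite set $\s$ is invariant.

It remains to see that $w(s)/W(s)$ is constant on $\s$. The function $\log\bigl(w(t)/W(t)\bigr)$ is odd in $t$, and the three vectors $t$ in \eqref{eq:types} are linearly independent. So on the six types this function agrees with a linear form in $l,d,r,u$. The sums of $l$ and of $r$ over all vertices equal $M(2k_1-N)$, and those of $d$ and of $u$ equal $N(2k_2-M)$. Hence $\log\bigl(w(s)/W(s)\bigr)$ does not depend on $s$.
\end{proof}

\begin{remark}
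The same formulas recover \cite[Remark 6]{BB}: if $a^2+b^2=c^2$, then the jumps in either direction alone preserve the Gibbs measure. The half-turn preserves $\eps$, so Lemma \ref{lem:flows} holds for the jumps with a given $\eps$ once $Q_s$ is restricted to edges $AB$ of spin $-\eps$. When $a^2+b^2=c^2$, the function $bf+ag$ is the constant $c$, and so
\[
f(A)g(B)-g(A)f(B)=\frac ca\bigl(f(A)-f(B)\bigr).
\]
This sums to zero along each maximal horizontal run of edges of spin $-\eps$, because such a run is either a whole row or has class III vertices at both ends.
\end{remark}

\section{Appendix: The cancellation row by row}

Fix a state. Let $Q^y$ be the part of its form that comes from the pairs in row $y$, and let $K_y$ be the sum of $d_Ad_B$ over these pairs. We still have $Q^y(1,F)=Q^y(F,1)$, while \eqref{eq:key} gives $Q^y(\alpha,\beta)=K_{y+1}$ and $Q^y(\beta,\alpha)=K_y$. In the basis $1,\alpha,\beta$, the coefficients of $\alpha$ and $\beta$ in $f$ and $g$ are
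\[
f_\alpha=-\frac{b}{2c},\qquad f_\beta=\frac{b^2-c^2}{2bc},\qquad
g_\alpha=\frac{c^2-a^2}{2ac},\qquad g_\beta=\frac{a}{2c}.
\]
Thus $f_\alpha g_\beta-f_\beta g_\alpha=-\Delta/2$, where $\Delta=(a^2+b^2-c^2)/(2ab)$ is the usual anisotropy parameter, and
\begin{equation}
\label{eq:row}
Q^y(f,g)-Q^y(g,f)=\frac{\Delta}{2}\,(K_y-K_{y+1}).
\end{equation}

Up to normalization, $\Delta K_y$ is the diagonal part of the XXZ Hamiltonian, evaluated on the vertical edges below row $y$. In this respect \eqref{eq:row} is a relative of the classical commutation of that Hamiltonian with the six vertex transfer matrix, due to McCoy-Wu \cite{MW}; see also Sutherland \cite{S}, and \cite[Lemma 5.1]{DGHMT} for a direct verification.

The right-hand side of \eqref{eq:row} depends on the weights only through $\Delta$. Consequently, invariance persists if each row has its own positive symmetric weights $(a_y,b_y,c_y)$, used both in the measure and in \eqref{eq:rate}, provided all rows have the same $\Delta$. Indeed, vertices that trade types in a jump lie in the same row. So the proof of Lemma \ref{lem:flows} applies, with the weights turned along with the torus and with $f,g$ depending on the row. The difference of its two sums is then the sum of \eqref{eq:row} over $y$, which is zero.

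\begin{thebibliography}{9}

\bibitem{BB} A.~Borodin and A.~Bufetov. \textit{An irreversible local Markov chain that preserves the six vertex model on a torus}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{53} (2017), 451--463. Statements are numbered as in arXiv:1509.05070.

\bibitem{BF} A.~Borodin and P.~L.~Ferrari. \textit{Anisotropic growth of random surfaces in 2+1 dimensions}, Comm. Math. Phys. \textbf{325} (2014), 603--684.

\bibitem{CT} I.~Corwin and F.~L.~Toninelli. \textit{Stationary measure of the driven two-dimensional $q$-Whittaker particle system on the torus}, arXiv:1509.01605.

\bibitem{DGHMT} H.~Duminil-Copin, M.~Gagnebin, M.~Harel, I.~Manolescu, and V.~Tassion. \textit{The Bethe ansatz for the six-vertex and XXZ models: an exposition}, arXiv:1611.09909.

\bibitem{MW} B.~M.~McCoy and T.~T.~Wu. \textit{Hydrogen-bonded crystals and the anisotropic Heisenberg chain}, Nuovo Cimento B \textbf{56} (1968), 311--315.

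\bibitem{NP} M.~Nicoletti and L.~Petrov. \textit{Irreversible Markov dynamics and hydrodynamics for KPZ states in the stochastic six vertex model}, arXiv:2201.12497.

\bibitem{S} B.~Sutherland. \textit{Two-dimensional hydrogen bonded crystals without the ice rule}, J. Math. Phys. \textbf{11} (1970), 3183--3186.

\bibitem{T} F.~L.~Toninelli. \textit{A (2+1)-dimensional growth process with explicit stationary measures}, arXiv:1503.05339.

\end{thebibliography}

\end{document}
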